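\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{An explicit law for wavelength selection beyond Turing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localized patterns have a definite wavelength, although the periodic patterns that coexist with them form a continuum. In models of dryland vegetation, Zelnik and Tzuk found numerically that this wavelength grows near the Maxwell point of the uniform states, and near the point where the spatial eigenvalues become real. They asked whether these relations can be shown explicitly, and whether both effects can act together. We prove that both answers are positive in the modified Klausmeier model, when the product of mortality and water diffusivity is slightly larger than one. The wavelength is the sum of a gap width that is logarithmic in the distance to the Maxwell point, an explicit multiple of the tail wavelength, and a constant. The error is small uniformly in the number of gaps, and up to both transitions. Near the Maxwell point we obtain stable states with any number of gaps, even for equal diffusivities. These results follow from a selection theorem for general reaction-diffusion systems that needs no conserved quantity.
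\end{abstract}

\section{Introduction}
Vegetation in drylands often forms stripes, spots or gaps with a regular spacing, and simple models of biomass and water reproduce this behavior \cite{Klausmeier}. Close to a Turing instability the spacing is predicted by linear analysis. No such prediction applies where uniform vegetation is stable. Yet one finds there localized states, in which a finite row of gaps is embedded in uniform vegetation. The mean distance between the gaps is called the snaking wavelength $\lambda_s$, after the usual shape of the bifurcation diagram \cite{Burke,Review}.

What determines this distance? If the steady-state equations are Hamiltonian, the pattern must have the same energy as the background \cite{Burke}. No such rule is known for dryland models. Zelnik and Tzuk \cite{ZT} computed $\lambda_s$ in three of them and identified two situations in which it becomes large. One is the approach to the Maxwell point, where a front between bare soil and uniform vegetation is stationary. The other is the approach to a Belyakov--Devaney (BD) point, where the spatial eigenvalues $\pm\alpha\pm i\omega$ of uniform vegetation become real and the tail wavelength $\lambda_t=1/\omega$ diverges. They left open whether these relations can be derived, and whether the two effects can influence $\lambda_s$ at the same parameter values.

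Both transitions have since been explored by numerical continuation \cite{GZK,AlSaadi}, and Verschueren and Champneys \cite{VC} gave a formal analysis of two-pulse states near a BD point. On the rigorous side, the snaking theorems of \cite{Beck,Makrides} take a front between the background and a periodic pattern as a hypothesis, so the wavelength is an input. Van den Berg, Duchesne and Lessard \cite{BDL} verified such fronts in the Klausmeier model by a computer-assisted proof, for one value of the mortality and diffusivity. The closest analytical results are those of H\"arterich \cite{Harterich} and of Knobloch and Wagenknecht \cite{KW}, who construct $N$-pulse states, for each $N$, near a given orbit or cycle with saddle-focus equilibria (see also \cite{KLT}). To obtain a wavelength one must let $N\to\infty$ at a fixed spacing. To see both effects one must also let the eigenvalues collide, and let the ratio between the widths of gaps and of vegetated patches be arbitrary.

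In this paper we give a construction that is uniform in all three respects. For the Klausmeier model it yields
\begin{equation}\label{law}
\lambda_s=\ell+(\varphi+k\pi)\,\lambda_t+\frac{11}{6}+o(1),\qquad k=0,1,2,\dots,
\end{equation}
where the gap width $\ell$ is tied to the distance from the Maxwell point and $\varphi\in(0,\pi)$ is an explicit phase. The precise statement, Theorem~\ref{thmK}, opens the results section. It involves no unverified hypothesis and no numerical computation. We then prove selection and stability theorems for general systems, deduce Theorem~\ref{thmK}, and end with the consequences for other models.

Several ideas are borrowed. That fronts lock at zeros of a tail interaction is classical \cite{Coullet}. Our gluing is a variant of Lin's method \cite{Lin}, and the reduction of stability to a matrix follows Sandstede \cite{Sandstede}; a reduction for infinitely many pulses is given in \cite{ZM}. The exact front that we perturb is due to Hale, Peletier and Troy \cite{HPT}, who also proved its stability for equal diffusivities \cite{HPT2}.

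\section{Methods}
\subsection{The modified Klausmeier (K) model}
The K model of \cite{ZT}, a form of the Gray--Scott model, describes biomass $b$ and water $w$ by
\begin{equation}\label{Korig}
\partial_tb=wb^2-\mu b+\partial_x^2b,\qquad \partial_tw=p-w-wb^2+\delta\,\partial_x^2w .
\end{equation}
Here $p$ is the precipitation, $\mu$ the mortality and $\delta\ge1$ the water diffusivity. We measure length in units of $\mu^{-1/2}$ and time in units of $\mu^{-1}$, and put
\[
\ep=1-\frac1{\mu\delta},\quad \nu=\sqrt{1-\ep},\quad P=\frac{\sqrt2\,p}{\mu},\quad b=\sqrt2\,B,\quad w=p+\frac{\sqrt2}{\delta}(Z-B).
\]
The first equation and the sum of the two equations become
\begin{subequations}\label{K}
\begin{align}
\partial_tB&=\partial_x^2B-B+PB^2-2(1-\ep)B^2(B-Z),\\
(1-\delta^{-1})\partial_tB+\delta^{-1}\partial_tZ&=\partial_x^2Z-(1-\ep)Z-\ep B .
\end{align}
\end{subequations}
Bare soil is $u_0=(0,0)$. Uniform vegetation $u_1$ has $B=B_+$, the larger root of $P=2B+1/B$. The steady equations linearized at these states are $v''=K_0^2v$ and $v''=K_1^2v$, with
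\[
K_0^2=\begin{pmatrix}1&0\\ \ep&1-\ep\end{pmatrix},\qquad
K_1^2=\begin{pmatrix}s-1&-s\\ \ep&1-\ep\end{pmatrix},\qquad s=2(1-\ep)B_+^2 .
\]
For small $\ep>0$ the eigenvalues of $K_1^2$ are non-real exactly when $|\sqrt s-\sqrt2|<\sqrt\ep$. In this range we define $\varphi\in(0,\pi)$ and $\alpha,\omega>0$ by
\begin{equation}\label{phase}
\cos\varphi=\frac{s-2+\ep}{2\sqrt{s\ep}},\qquad
(\alpha+i\omega)^2=\frac{s-\ep}{2}+i\sqrt{s\ep}\,\sin\varphi .
\end{equation}
The lower end of the range is a BD point, $P_B=3-\sqrt{\ep/2}+O(\ep)$.

At $\ep=0$, $P=3$ there is the exact stationary front \cite{HPT}
\begin{equation}\label{front}
U=(B_0,0),\qquad B_0(x)=\frac1{1+e^{-x}} .
\end{equation}
There $s=2$, so $K_1^2$ is a Jordan block. This Maxwell point is therefore also a BD point, which makes it the natural place to study the two effects together.

\subsection{General models with a stationary front}
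Most of the analysis applies to any system
\begin{equation}\label{RD}
M\partial_tu=\partial_x^2u-f(u;q),\qquad u\in\mathbb R^n,
\end{equation}
with $f$ real analytic in $u$ and in the parameters $q$. The inverse diffusion matrix $M$ is positive and diagonal in suitable coordinates, and both depend continuously on $q$. We assume the following at $q=q_0$.

\medskip\noindent
\textbf{(H1)} There are zeros $u_0,u_1$ of $f$, possibly equal, at which $f'$ has no eigenvalue in $(-\infty,0]$. There is a non-constant steady state $U$ with $U(-\infty)=u_0$ and $U(\infty)=u_1$. Every bounded solution of $v''=f'(U)v$ is a multiple of $U'$.

\medskip
The operator $\partial_x^2-f'(U)$ is then Fredholm of index zero. Hence $\psi''=\psi f'(U)$ has a decaying row-vector solution $\psi\neq0$, unique up to a factor. For stability we need one more assumption at $q_0$.

\medskip\noindent
\textbf{(H2)} For $\re\sigma\ge0$ and $\bar u\in\{u_0,u_1,U\}$, the equation $\sigma Mv=v''-f'(\bar u)v$ has no bounded solution $v\ne0$, unless $\bar u=U$ and $\sigma=0$. Moreover $c=\int\psi MU'\,dx\neq0$, and the sign of $\psi$ is chosen so that $c>0$.

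\medskip
For $\tau=0,1$ and $q$ near $q_0$, let $K_\tau$ be the square root of $f'(u_\tau(q);q)$ with spectrum in the right half-plane, and put
\[
\theta_\tau(d)=\|e^{-K_\tau d}\| .
\]
We call a long interval on which a solution is near $u_0$ a gap, and one on which it is near $u_1$ a patch. Constants in $O(\cdot)$ are independent of $q$, of the widths of these intervals and of their number. In statements about \eqref{RD}, $o(1)$ refers to $q\to q_0$ with all widths tending to infinity.

\subsection{Analysis of steady-state solutions}\label{steady}
We cut a pattern at each front, solve a Dirichlet problem on each piece, and match derivatives.

Choose the origin so that $U'(0)\ne0$, and so that no nonzero solution of $v''=f'(U)v$ that decays at $+\infty$ or at $-\infty$ vanishes at $0$. This excludes only a discrete set of points, since the determinant of a basis of decaying solutions is analytic in $x$ and is nonzero far out in the tail. After relabeling, the first component of $U'(0)$ is nonzero.

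The linear Dirichlet problems on the two half-lines are now invertible, and so are their adjoints. Let $\kappa_\tau$ be the least real part of an eigenvalue of $K_\tau(q_0)$, and let $\kappa=0.95\kappa_\tau$. For $\xi$ near $U(0)$, the implicit function theorem gives steady solutions $V_\tau(x;\xi)$ on $x\ge0$ with $V_\tau(0;\xi)=\xi$, where $V_0$ is close to $U(-x)$ and $V_1$ to $U(x)$. It also gives matrices $W_\tau(x;\xi)$ with $W_\tau''=W_\tau f'(V_\tau)$ and $W_\tau(0;\xi)=I$. Both $V_\tau-u_\tau$ and $W_\tau$ are $O(e^{-\kappa x})$, and are analytic in $(\xi,q)$ on a complex neighborhood.

These functions solve the constant-coefficient equations up to terms $O(e^{-2\kappa x})$. Choose $\kappa'\in(1.8\kappa_\tau,1.9\kappa_\tau)$ different from the real parts of the eigenvalues of $K_\tau(q_0)$. Variation of constants gives
\begin{equation}\label{tails}
V_\tau-u_\tau=e^{-K_\tau x}a_\tau(\xi)+O(e^{-\kappa'x}),\qquad
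W_\tau=Q_\tau(\xi)e^{-K_\tau x}+O(e^{-\kappa'x}),
\end{equation}
and likewise for the $x$-derivatives. We keep only eigenvalues with real part below $\kappa'$, so that $a_\tau$ and $Q_\tau$ are unique and analytic in $(\xi,q)$. Nothing is diagonalized, so a collision of eigenvalues does no harm.

\begin{lemma}\label{passage}
For large $d$ and $\xi,\tilde\xi$ near $U(0)$, there is a unique steady solution on $[0,d]$ near $V_\tau(x;\xi)+V_\tau(d-x;\tilde\xi)-u_\tau$ with $u(0)=\xi$ and $u(d)=\tilde\xi$. It satisfies $u'(0)=V_\tau'(0;\xi)+\Psi_\tau(d;\xi,\tilde\xi)$, where
\begin{equation}\label{Psi}
\Psi_\tau=2Q_\tau(\xi)K_\tau e^{-K_\tau d}a_\tau(\tilde\xi)+O(\theta_\tau(d)^{4/3}).
\end{equation}
This formula may be differentiated once in $d$. Each derivative of $\Psi_\tau$ in $(d,\xi,\tilde\xi)$ is $O(\theta_\tau(d))$.
\end{lemma}

\begin{proof}
Shift $u_\tau$ to $0$, and drop $\tau$ from $K,V,W,a,Q,\Psi,\theta$. The approximate solution has residual $O(|V(x;\xi)||V(d-x;\tilde\xi)|)=O(e^{-\kappa d})$, and boundary errors of the same size. The linearized Dirichlet operator has an inverse that is bounded in the supremum norm, uniformly for large $d$ and $(\xi,\tilde\xi,q)$ near $(U(0),U(0),q_0)$. Otherwise, normalized approximate null functions, translated to their maxima, would converge to a bounded null function of the half-line Dirichlet problem or of $\partial_x^2-K^2$ on the line. The contraction principle thus gives $u$ within $O(e^{-\kappa d})$ of the approximation in $C^1$, analytically in $(\xi,\tilde\xi,q)$.

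Let $r=u-V(\cdot\,;\xi)$. On $[0,d/2]$ we have $r=O(e^{-\kappa(d-x)})$ and $(Wr'-W'r)'=O(|W||r|^2)$. Since $r(0)=0$,
\[
r'(0)=(Wr'-W'r)(d/2)+O(e^{-3\kappa d/2})
=2Q(\xi)Ke^{-Kd}a(\tilde\xi)+O(e^{-(\kappa+\kappa')d/2}),
\]
by \eqref{tails}. This proves \eqref{Psi}, because $(\kappa+\kappa')/2>1.375\kappa_\tau$ while $\theta(d)\ge e^{-1.01\kappa_\tau d}$.

Cauchy's estimates give the derivatives in $\xi$ and $\tilde\xi$. Continuing $u$ beyond $d$ does not change $u'(0)$, so $\partial_d\Psi=-\partial_{\tilde\xi}\Psi\,u'(d)$. By reflection,
\[
\partial_d\Psi(d;\xi,\tilde\xi)=\partial_{\tilde\xi}\Psi(d;\xi,\tilde\xi)\,\big[V'(0;\tilde\xi)+\Psi(d;\tilde\xi,\xi)\big].
\]
This bounds all $d$-derivatives inductively. Finally, $a(V(t;\tilde\xi))=e^{-Kt}a(\tilde\xi)$ gives $\partial_{\tilde\xi}a\,V'(0;\tilde\xi)=-Ka$, and the differentiated form of \eqref{Psi} follows.
\end{proof}

We place the cuts where the first component of $u$ equals that of $U(0)$. The letter $z$ denotes a point of this hyperplane in $\mathbb R^n$, and $\partial_z$ a derivative along it. Put
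\[
S(\xi)=V_0'(0;\xi)+V_1'(0;\xi),
\]
which is the jump of $u'$ at an isolated cut. At $(U(0),q_0)$ we have $S=0$. There the kernel of $S'$ is spanned by $U'(0)$, by (H1), and $\psi(0)S'=0$ by Green's identity. Thus $\partial_zS$ is an isomorphism onto $\ker\psi(0)$.

Fix a vector $\mathbf e$ with $\psi(0)\mathbf e=1$, and let $\Pi=I-\mathbf e\,\psi(0)$. For large $\ell$, the implicit function theorem gives unique $z_\infty$ and $z_*=z_\infty+O(\theta_0(\ell))$ near $U(0)$, and scalars $\Delta,\Gamma$, such that
\begin{equation}\label{gap}
S(z_\infty)=\Delta(q)\,\mathbf e,\qquad S(z_*)+\Psi_0(\ell;z_*,z_*)=\Gamma(\ell,q)\,\mathbf e .
\end{equation}
A zero of $\Delta$ is a Maxwell point, and a zero of $\Gamma$ is a steady state with a single gap of width $\ell$. Let
\[
T=\partial_zS+\partial_z\Psi_0-\partial_{\tilde z}\Psi_0\quad\text{at }(\ell;z_*,z_*),
\]
and define the row vector $\psi_*$ by $\psi_*T=0$ and $\psi_*\mathbf e=1$. The interaction functions of this gap are
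\begin{equation}\label{F}
F_\tau(d)=2m_\tau K_\tau e^{-K_\tau d}a_\tau,\qquad m_\tau=\psi_*Q_\tau(z_*),\quad a_\tau=a_\tau(z_*).
\end{equation}
A prime on $F_\tau$ is a derivative in $d$ with $m_\tau,a_\tau$ fixed. As $q\to q_0$ and $\ell\to\infty$, the vectors $a_\tau$ and $m_\tau$ tend to the tail amplitudes of $U$ and $\psi$.

Apply $\psi_*$ to \eqref{gap} and to its $\ell$-derivative. Since $\psi_*\partial_zS$ and $\partial_\ell z_*$ are $O(\theta_0)$, Lemma~\ref{passage} gives
\begin{equation}\label{Gamma}
\Gamma=\Delta+F_0(\ell)+O(\theta_0^{4/3}),\qquad \partial_\ell\Gamma=F_0'(\ell)+O(\theta_0^{4/3}).
\end{equation}
Also $\partial_q\Gamma=\partial_q\Delta+o(1)$, by Cauchy's estimate.

\section{Results}
\subsection{Bifurcation structure and multistability}
By a state with $N<\infty$ gaps we mean an even steady state that tends to $u_1$ at both ends. A state with $N=\infty$ tends to $u_1$ on the left and to a periodic steady state on the right. We denote the period of the latter by $\lambda_s$. For the families below it is also the limit, as $N\to\infty$, of the mean distance between gaps, the quantity measured in \cite{ZT}. In the K model, widths are measured at the level $B=1/2$.

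\begin{theorem}\label{thmK}
Fix $\eta>0$ and $\delta_{\max}\ge1$. For $1\le\delta\le\delta_{\max}$ and all sufficiently small $\ep>0$, the following hold for \eqref{K}. Each $o(1)$ tends to zero with $\ep$, uniformly in $\ell$, $k$ and $N$.
\begin{enumerate}
\item[(a)] There is a Maxwell point $P_M=3+O(\ep)$. A branch of single gaps $P=P(\ell)$, $\ell_B<\ell<\infty$, joins $P_B$ to $P_M$. Here $\ell_B=\frac12\ln(72/\ep)+o(1)$, and along the branch $\omega>0$ and
\begin{equation}\label{gaplaw}
P(\ell)-P_M=(1+o(1))\,e^{-\nu\ell}-(7+o(1))\,e^{-\ell}.
\end{equation}
\item[(b)] Let $\ell>\ell_B$ with $|\ep\ell-2\ln7|\ge\eta$, and let $P=P(\ell)$. For every integer $k\ge0$ and every $2\le N\le\infty$ there is a state with $N$ gaps and with $b,w>0$. All its gaps have width $\ell+o(1)$, and all patches between them have width $(\varphi+k\pi)/\omega+11/6+o(1)$, with $\varphi,\omega$ given by \eqref{phase}. The wavelength $\lambda_s$ obeys \eqref{law}.
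\item[(c)] If $\ep\ell\ge2\ln7+\eta$, $k$ is odd and $(k+1)\pi/\omega\le\ell$, these states are asymptotically stable up to translation for every finite $N$. On this part of the branch $k=1$ always qualifies.
\end{enumerate}
\end{theorem}

The branch of single gaps thus leaves the BD point, overshoots the Maxwell point slightly, and returns to it from above. Both divergences seen in \cite{ZT} occur along it. Fix $\ep$ and $k$. As $P\downarrow P_B$, \eqref{phase} shows that $\varphi\to\pi$ and that $(\pi-\varphi)/\omega$ stays bounded. Hence
\[
\lambda_s=(k+1)\pi\lambda_t+O(1),\qquad \lambda_t\sim\mathrm{const}\cdot(P-P_B)^{-1/2}.
\]
As $P\downarrow P_M$ we have instead $\lambda_s=-\nu^{-1}\ln(P-P_M)+O(1)$. In the units of \eqref{Korig} this prefactor is $\sqrt\delta$, the diffusion length of water in bare soil.

On the part of the branch in (c) we have $s=2+O(\ep)$, so $\varphi=\pi/2+O(\sqrt\ep)$ and $\lambda_t=\sqrt{2/\ep}\,(1+O(\ep))$. The stable family $k=1$ therefore has
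\begin{equation}\label{both}
\lambda_s=\frac1\nu\ln\frac1{P-P_M}+\frac{3\pi}{2}\lambda_t+O(1),
\end{equation}
uniformly as $\ep\to0$. Both terms diverge in this limit, so the two effects act at the same parameter values, and they add.

\subsection{Snaking wavelength}
The general rule is that the gaps keep the width of a single gap, while the patches sit at a zero of its interaction function.

\begin{theorem}\label{select}
Assume (H1) and fix $\gamma>0$. There are $d_0$ and a neighborhood of $q_0$ with the following property. Suppose that $q$ lies in this neighborhood and that $\ell,L\ge d_0$ satisfy
\begin{equation}\label{cond}
\Gamma(\ell,q)=0,\quad F_1(L)=0,\quad |F_0'(\ell)|\ge\gamma\theta_0,\quad |F_1'(L)|\ge\gamma L^{-2}\theta_1,
\end{equation}
where $\theta_0=\theta_0(\ell)$ and $\theta_1=\theta_1(L)$. Then for every $2\le N\le\infty$ there is a state with $N$ gaps, whose gap and patch widths are within $\theta_1^{1/4}$ of $\ell$ and $L$. The mean distance between gaps tends to $\lambda_s$ as $N\to\infty$, and
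\[
|\lambda_s-\ell-L|\le\theta_1^{1/4}.
\]
\end{theorem}

\begin{proof}
Let the cuts be $x_1<x_2<\cdots$, with values $z_j$ and widths $d_j=x_{j+1}-x_j$. Odd intervals are gaps and even ones are patches. Write $(\Psi^j,\vartheta_j)=(\Psi_0,\theta_0)$ for odd $j$, and $(\Psi_1,\theta_1)$ for even $j$. The pieces form a steady state exactly when the jumps
\begin{equation}\label{E}
E_j=S(z_j)+\Psi^{j-1}(d_{j-1};z_j,z_{j-1})+\Psi^j(d_j;z_j,z_{j+1})
\end{equation}
vanish, the middle term being absent for $j=1$. For finite $N$ we solve these equations for $j\le N$ with $z_{N+1}=z_N$. The solution on the $N$th interval is then even about its midpoint, and reflection gives $N$ gaps.

Without a conserved quantity, small errors could accumulate along the pattern. We prevent this by solving for differences, in the space of summable sequences. The unknowns $y_j=(\zeta_j,t_j)\in\mathbb R^{n-1}\times\mathbb R$ are defined by
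\begin{align*}
z_1-z_*&=\theta_0\zeta_1,& z_2-z_1&=\theta_1(\zeta_*+\zeta_2),& z_j-z_{j-1}&=\vartheta_j\zeta_j,\\
d_1-\ell&=t_1,& d_2-L&=t_2,& d_j-d_{j-2}&=t_j\qquad(j\ge3).
\end{align*}
The constant $\zeta_*=O(1)$ is chosen so that $T\zeta_*+\Psi_1(L;z_*,z_*)/\theta_1$ is parallel to $\mathbf e$. Applying $\psi_*$ and using $F_1(L)=0$, we see that this vector is $O(\theta_1^{1/3})$. The equations are $H(y)=0$, where $H_1=E_1/\theta_0$ and $H_j=(E_j-E_{j-1})/\vartheta_j$.

Since $\Gamma=0$,
\[
\theta_0H_1=S(z_1)-S(z_*)+\Psi_0(d_1;z_1,z_2)-\Psi_0(\ell;z_*,z_*).
\]
The mean value formula gives $H_2=T_2(\zeta_*+\zeta_2)+\Psi_1(d_2;z_2,z_3)/\theta_1$ and, for $j\ge3$,
\begin{equation}\label{H}
H_j=T_j\zeta_j+h_jt_j+G_j(z_j-z_{j-1})+\tilde G_j(z_{j+1}-z_{j-2}).
\end{equation}
Here $T_j$ is the average of $\partial_zS+\partial_z\Psi^{j-1}-\partial_{\tilde z}\Psi^{j-1}$ between $(d_{j-1};z_{j-1},z_j)$ and $(d_{j-1};z_j,z_{j-1})$. Similarly $h_j,G_j,\tilde G_j$ are the averages of the three partial derivatives of $\Psi^j/\vartheta_j$ between $(d_{j-2};z_{j-1},z_{j-2})$ and $(d_j;z_j,z_{j+1})$.

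Use the norm $\|y\|=\sum_j|y_j|$. Each $z_j$ and $d_j$ is an affine function of $y$ with Lipschitz constant at most one. By Lemma~\ref{passage}, $H_1$, $H_2$ and the coefficients in \eqref{H} have bounded derivatives. For $j\geq4$ these coefficients multiply linear functions of $y_{j-1},y_j,y_{j+1}$. Hence $DH$ is Lipschitz on the unit ball, with a constant independent of $N\le\infty$. At $y=0$ we have $H_1,H_3=O(\theta_1)$, $H_2=O(\theta_1^{1/3})$, and $H_j=0$ for $j\ge4$.

To invert $DH(0)$, list the odd indices first. The odd equations depend on even unknowns, and on odd unknowns other than their own, only through terms $O(\theta_1)$. An even equation involves no even unknown other than its own. Thus
\[
DH(0)=\begin{pmatrix}\mathcal D_0&0\\ O(1)&\mathcal D_1\end{pmatrix}+O(\theta_1),
\]
with $\mathcal D_0,\mathcal D_1$ block diagonal. The blocks of $\mathcal D_0$ are $(T+O(\theta_0),\ \partial_d\Psi_0/\theta_0)$, and those of $\mathcal D_1$ are $(T,\ \partial_d\Psi_1/\theta_1)$. Now $T$ maps onto $\ker\psi_*$, and $\psi_*\partial_d\Psi_\tau=F_\tau'+O(\theta_\tau^{4/3})$. By \eqref{cond}, $\mathcal D_0^{-1}=O(1)$ and $\mathcal D_1^{-1}=O(L^2)$. As $\theta_1$ is exponentially small in $L$, we get $DH(0)^{-1}=O(L^2)$, whatever the ratio of $\ell$ to $L$.

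On the ball $\|y\|\le\theta_1^{1/4}$, the map $y\mapsto y-DH(0)^{-1}H(y)$ has Lipschitz constant $O(L^2\theta_1^{1/4})$ and moves the origin by $O(L^2\theta_1^{1/3})$. It therefore has a unique fixed point, which gives the states and the bounds on their widths.

For $N=\infty$, summability implies that $z_j$, $d_{2j-1}$ and $d_{2j}$ converge. The limits solve \eqref{E} and define a periodic steady state, whose period is within $\|y\|$ of $\ell+L$. Truncating this sequence after $N$ terms solves the finite problem up to a residual $O(|y_{N+1}|)$. The finite solution is thus within $O(L^2|y_{N+1}|)$ of the truncation. This tends to zero as $N\to\infty$, so the mean distance between gaps tends to $\lambda_s$.
\end{proof}

\subsection{Stability for any number of gaps}
A long pattern has slow modes of compression, whose growth rates are much smaller than the errors in the nearest-neighbor approximation. We control them by using translation invariance exactly.

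\begin{theorem}\label{stable}
In Theorem~\ref{select}, assume also (H2), $L\le2\ell$ and $F_0'(\ell)>0>F_1'(L)$. After increasing $d_0$ and shrinking the neighborhood, independently of $N$, every state with finite $N$ is asymptotically stable up to translation.
\end{theorem}

\begin{proof}
Let $\bar u$ be the state. We use the standard result \cite[Ch.~5]{Henry} that small $H^1$ perturbations converge exponentially to a translate of $\bar u$ if zero is an algebraically simple eigenvalue and the rest of the spectrum lies in the left half-plane, bounded away from the imaginary axis. The essential spectrum is determined by $u_1$, and is stable by (H2) and continuity. It remains to study $\sigma Mv=v''-f'(\bar u)v$ for $\re\sigma\ge0$.

\emph{Reduction to a matrix.} Such eigenvalues are uniformly bounded, since $(\sigma M-\partial_x^2)^{-1}=O(1/|\sigma|)$ in the supremum norm. They are in fact $o(1)$, uniformly in $N$. Otherwise, normalized eigenfunctions translated to their maxima would converge to a solution excluded by (H2).

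For $\sigma$ in a small fixed disk, the Dirichlet problems between the cuts $x_1,\dots,x_{2N}$ and on the outer half-lines are uniformly invertible. Prescribe
\[
v(x_i)=-X_i\bar u'(x_i)+\dot z_i,
\]
with $\dot z_i$ tangent to the hyperplane. The jumps $[v'](x_i)$ depend on these data through a block tridiagonal matrix, analytic in $\sigma$. Its blocks differ by $o(1)$ from those for isolated fronts. Solve $\Pi[v'](x_i)=0$ for the $\dot z_i$, and put
\[
(J(\sigma)X)_i=(-1)^{i+1}\psi(0)[v'](x_i).
\]
The sign accounts for the orientation, since $\bar u'(x_i)=(-1)^iU'(0)+o(1)$. Eigenfunctions correspond to null vectors of $J(\sigma)$, and $\bar u'$ corresponds to $X=-\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

For an isolated front, Green's identity gives $J=\sigma\int\psi Mv\,dx=-c\sigma+O(\sigma^2)$. Cauchy's estimate, applied to the difference from this case, yields
\begin{equation}\label{J}
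J(\sigma)=J(0)-c\sigma\,\big(I+o(1)+O(\sigma)\big).
\end{equation}
Because the original matrix is tridiagonal, this holds in operator norm for every inner product $\langle X,\tilde X\rangle=\sum_i\rho_iX_i\overline{\tilde X_i}$ with positive weights satisfying $\frac12\le\rho_{i+1}/\rho_i\le2$.

\emph{The matrix at $\sigma=0$.} Move the cuts at rates $X_i$, adjusting the $z_i$ so that all $\Pi E_i$ stay zero. Differentiating the piecewise solution gives the function $v$ above. Hence, with $D_j=X_{j+1}-X_j$,
\[
(J(0)X)_i=\sum_jA_{ij}D_j,\qquad A_{ij}=(-1)^{i+1}\psi_*\frac{\mathrm dE_i}{\mathrm dd_j}.
\]
We have replaced $\psi(0)$ by $\psi_*$, which is allowed because $E_i$ stays parallel to $\mathbf e$.

The linear system for the derivatives of the $z_i$ is block tridiagonal, with uniformly invertible diagonal blocks. Its entries across interval $l$ are $O(\vartheta_l)$. Its source is $O(\vartheta_j)$ and is supported at $i=j,j+1$. Each term of the Neumann series must cross every interval between the source and cut $i$. Therefore, for some constant $C$,
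\begin{equation}\label{far}
|A_{ij}|\le\prod_{l=j}^{i-1}(C\vartheta_l)\quad(i>j+1),\qquad
|A_{ij}|\le\prod_{l=i}^{j}(C\vartheta_l)\quad(i<j).
\end{equation}
Let $g_j=F_0'(\ell)$ for odd $j$ and $g_j=-F_1'(L)$ for even $j$, so that $g_j\ge\gamma L^{-2}\vartheta_j$. Let $\theta=\max(\theta_0,\theta_1)$, which is exponentially small in $L$ because $L\le2\ell$. Since $\psi_*\partial_{z_i}E_i=O(\theta)$, Lemma~\ref{passage} gives $A_{jj}=g_j$ and $A_{j+1,j}=-g_j$, up to errors $O(\vartheta_j\theta^{1/4})=o(g_j)$.

\emph{Choice of weights.} We want $\sum_i\rho_iA_{ij}=0$ for every $j$, that is,
\[
\frac{\rho_{j+1}}{\rho_j}=-\frac1{A_{j+1,j}}\sum_{i\ne j+1}\frac{\rho_i}{\rho_j}A_{ij}.
\]
If all consecutive ratios lie in $[\frac12,2]$, the right side is $1+o(1)$ by \eqref{far}. Brouwer's theorem thus gives such weights, with ratios $1+o(1)$. Summation by parts now gives
\[
\langle J(0)X,X\rangle=\sum_{j,l}\hat A_{lj}D_j\overline{D_l},\qquad
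\hat A_{lj}=\sum_{i>l}\rho_iA_{ij}=-\sum_{i\le l}\rho_iA_{ij}.
\]
We have $\hat A_{jj}=-\rho_jg_j(1+o(1))$. Use the first expression for $l>j$ and the second for $l<j$. Every product in \eqref{far} then contains both $\vartheta_j$ and $\vartheta_l$, so with a larger $C$,
\[
|\hat A_{lj}|\le L^2(C\theta)^{|l-j|}\sqrt{\rho_jg_j\,\rho_lg_l}\qquad(l\ne j).
\]
It follows that $\langle J(0)X,X\rangle=-(1+o(1))\sum_j\rho_jg_j|D_j|^2$, where $o(1)$ may be complex.

\emph{Conclusion.} If $J(\sigma)X=0$ with $X\ne0$ and $\re\sigma\ge0$, then \eqref{J} gives
\[
c\sigma\,\langle X,X\rangle=-(1+o(1))\sum_j\rho_jg_j|D_j|^2 .
\]
This forces $D=0$ and $\sigma=0$, so the eigenfunction is a multiple of $\bar u'$. If $v_1$ were a generalized eigenfunction, $\bar u'+\sigma v_1$ would solve the eigenvalue problem up to $O(\sigma^2)$. Then $J(\sigma)(-\mathbf 1+\sigma X^1)=O(\sigma^2)$ for some $X^1$. But the range of $J(0)$ is orthogonal to $\mathbf 1$, so the inner product of the left side with $\mathbf 1$ is $c\sigma(1+o(1))\sum_i\rho_i+O(\sigma^2)$. This is a contradiction.
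\end{proof}

\subsection{Wavelength selection in the K model}
We now prove Theorem~\ref{thmK} by applying these results to the front \eqref{front}, with $q=(\ep,P,\delta)$. Uniformity in $\delta$ follows by compactness. We use $B_0'=B_0(1-B_0)$ and $e^x=B_0/(1-B_0)$ throughout.

\paragraph{The hypotheses.}
Let $\mathcal L=\partial_x^2-1+6B_0-6B_0^2$. Since $\mathcal LB_0'=0$ and $B_0'>0$, we have $\mathcal L\le0$. The eigenvalue problem of the front is
\[
\sigma v=\mathcal Lv+2B_0^2y,\qquad \sigma(1-\delta^{-1})v+\sigma\delta^{-1}y=y''-y .
\]
At $\sigma=0$, a solution that is bounded, or that decays on one side and vanishes at $0$, has $y=0$ and $v\propto B_0'$. So (H1) holds and $x=0$ is an admissible cut. The adjoint solution is
\[
\psi=(B_0',\psi_2),\qquad \psi_2(x)=\int e^{-|x-t|}B_0^2(t)B_0'(t)\,dt>0,
\]
and we take $\mathbf e=(4,0)^T$. Thus $c=\int B_0'^2+(1-\delta^{-1})\int\psi_2B_0'>0$.

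Let $\chi\ge1$ be one plus the squared wavenumber of a Fourier mode. The growth rates at bare soil are $-\chi$ and $-\delta\chi$. At uniform vegetation they solve $(\sigma+\chi)(\sigma/\delta+\chi)+2(1-\delta^{-1})\sigma=0$, a quadratic with positive coefficients. Both states are stable, so bounded eigenfunctions of the front with $\re\sigma\ge0$ decay exponentially.

For such an eigenfunction, $y=-\sigma(1-\delta^{-1})g$, where $-g''+(1+\sigma/\delta)g=v$. In particular $v\ne0$ and $\|g\|_2\le\|v\|_2$. The first equation gives
\[
\sigma\Big[\|v\|_2^2+2(1-\delta^{-1})\int B_0^2\,g\bar v\Big]=\int\bar v\,\mathcal Lv\le0 .
\]
Integration by parts shows that $\re\int B_0^2g\bar v\ge\int\big(B_0^2-\frac12(B_0^2)''\big)|g|^2$, and
\[
B_0^2-\tfrac12(B_0^2)''=B_0^2(-1+5B_0-3B_0^2)\ge B_0^2(2B_0-1)\ge-\tfrac1{27}.
\]
The bracket therefore has positive real part, which forces $\sigma=0$. This proves (H2) for every $\delta\ge1$.

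\paragraph{The tails.}
Taking $B_0$ as the variable of integration, we find $\psi_2\sim e^x\int_0^1B(1-B)\,dB=e^x/6$ as $x\to-\infty$. As $x\to\infty$,
\[
\psi_2=e^{-x}\int_0^{B_0}\frac{B^3\,dB}{1-B}+e^x\int_{B_0}^1B(1-B)\,dB=\Big(x-\frac43+o(1)\Big)e^{-x}.
\]
At the front $K_0=I$ and $e^{-K_1x}=e^{-x}\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Hence
\begin{equation}\label{amp}
a_0\to(1,0)^T,\quad m_0\to(1,\tfrac16),\quad a_1\to(-1,0)^T,\quad m_1\to(1,-\tfrac43).
\end{equation}
The limit of $a_1$ is an eigenvector of the Jordan block, so we need its second component to the next order. Put $Z=\ep Y$, so that $Y''=(1-\ep)Y+B$. The steady system for $(B,Y)$ is analytic in $\ep$. At $\ep=0$, $P=3$ it is triangular and satisfies (H1), with the admissible cut $x=0$ and the front $(B_0,Y_0)$, where
\[
Y_0=-\tfrac12\big[1-e^{-x}\ln(1+e^x)+e^x\ln(1+e^{-x})\big]=-1+\big(\tfrac x2+\tfrac14+o(1)\big)e^{-x}
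\]
as $x\to\infty$. For this system $e^{-K_1x}=e^{-x}\left(\begin{smallmatrix}1&0\\-x/2&1\end{smallmatrix}\right)$, so its tail amplitude tends to $(-1,\frac14)^T$. Use the same $\mathbf e$ in both systems. By uniqueness, multiplying second components by $\ep$ carries the solutions of Section~\ref{steady}, and $z_*$, to those of \eqref{K}. Therefore
\begin{equation}\label{a1}
a_1=\big(-1+o(1),\ \ep/4+o(\ep)\big)^T .
\end{equation}

\paragraph{The gaps.}
Green's identity gives $\partial_P\Delta=\int B_0^2B_0'\,dx=1/3$ at the front. So $\Delta$ has a simple zero $P_M=3+O(\ep)$, and $\Gamma=0$ defines $P(\ell)$ for $\ell\ge\ell_1$, with $\ell_1$ large and fixed. We have
\[
K_0e^{-K_0d}=e^{-d}\begin{pmatrix}1&0\\1&0\end{pmatrix}+\nu e^{-\nu d}\begin{pmatrix}0&0\\-1&1\end{pmatrix},
\]
so $\theta_0(d)$ is comparable to $e^{-\nu d}$. By \eqref{amp},
\begin{equation}\label{F0}
3F_0(d)=(7+o(1))e^{-d}-(1+o(1))e^{-\nu d},
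\end{equation}
with coefficients independent of $d$. Together with \eqref{Gamma} this gives \eqref{gaplaw}.

Since $1-\nu=\ep/2+O(\ep^2)$ and $e^{3/2}<7$, it also gives $P'(\ell)>0$ on $[\ell_1,3/\ep]$. For small $\ep$ we have $P(\ell_1)<P_B$, while $P(\ell)=P_M+O(e^{-2/\ep})$ for $\ell\ge3/\ep$. The branch thus crosses $P_B$ exactly once, at a point where $6e^{-\ell_B}=(1+o(1))\sqrt{\ep/2}$. Afterwards it stays in the range where $\omega>0$. This proves (a).

If $|\ep\ell-2\ln7|\ge\eta$, then $7e^{-(1-\nu)\ell}$ is bounded away from $1$. By \eqref{F0}, $|F_0'(\ell)|\ge\gamma\theta_0$ for some $\gamma=\gamma(\eta)>0$, and $F_0'(\ell)$ has the sign of $\ep\ell-2\ln7$.

\paragraph{The patches.}
Write $K_1=\alpha I+R$. By \eqref{phase},
\[
R=\frac1{2\alpha}\begin{pmatrix}\sqrt{s\ep}\cos\varphi&-s\\ \ep&-\sqrt{s\ep}\cos\varphi\end{pmatrix},\qquad
R^2=-\omega^2I,\qquad R_{11}+i\omega=\frac{\sqrt{s\ep}}{2\alpha}e^{i\varphi}.
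\]
Along the branch $s\to2$ and $\alpha\to1$ as $\ep\to0$. Since
\[
e^{-K_1d}=e^{-\alpha d}\Big(I\cos\omega d-R\,\frac{\sin\omega d}{\omega}\Big),
\]
we have $\theta_1(d)\le C(1+d)e^{-\alpha d}$. Let $\beta=m_1Ra_1/(m_1a_1)$. From \eqref{amp} and \eqref{a1},
\[
\beta-R_{11}=\frac{-\frac14\ep+\frac23\ep+o(\ep)}{-1+o(1)}=-\frac5{12}\ep+o(\ep).
\]
Put $\beta+i\omega=re^{i\hat\varphi}$ with $0<\hat\varphi<\pi$. For $t$ between $\beta$ and $R_{11}$ we have $t^2+\omega^2=(1+o(1))\ep/2$. Hence
\[
\frac{\hat\varphi-\varphi}{\omega}=\int_\beta^{R_{11}}\frac{dt}{t^2+\omega^2}=\frac56+o(1),
\]
and this remains uniform as $\omega\to0$.

Now $m_1e^{-K_1d}a_1=(m_1a_1)(r/\omega)e^{-\alpha d}\sin(\hat\varphi-\omega d)$, and $F_1$ is $-2$ times its derivative:
\[
F_1(d)=2(m_1a_1)\frac r\omega\sqrt{\alpha^2+\omega^2}\;e^{-\alpha d}\sin\Big(\hat\varphi+\arctan\frac\omega\alpha-\omega d\Big).
\]
For each $k\ge0$ it vanishes at
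\[
L=\frac{\hat\varphi+\arctan(\omega/\alpha)+k\pi}{\omega}=\frac{\varphi+k\pi}{\omega}+\frac56+1+o(1),
\]
and there $F_1'(L)=(-1)^k(2+o(1))\,re^{-\alpha L}$. Moreover $L\ge(\sin\hat\varphi)/\omega=1/r$, which is large. Thus $|F_1'(L)|\ge e^{-\alpha L}/L\ge\gamma L^{-2}\theta_1(L)$ for a fixed $\gamma>0$.

All of \eqref{cond} is verified, and Theorem~\ref{select} gives the states in (b). They are bounded, so the equations $-\delta w''+(1+b^2)w=p$ and $-b''+\mu b=wb^2$ give first $w>0$ and then $b>0$, by the maximum principle. Under the conditions of (c) we have $F_0'(\ell)>0>F_1'(L)$ and $L\le2\ell$, so Theorem~\ref{stable} applies. Finally $k=1$ qualifies, because there $1/\omega=O(\ep^{-1/2})$ while $\ell>1/\ep$. \qed

\subsection{Wavelength selection in other models}
Each transition can also occur alone. The next two statements apply to any model of the form \eqref{RD}, including the Gilad and Rietkerk models of \cite{ZT}, provided that their hypotheses hold. We call an eigenvalue of $K_\tau$ leading if its real part is least. Dots denote terms that decay exponentially faster.

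\begin{corollary}[Maxwell point]
Assume (H1) at $p=p_M$, with $\Delta'(p_M)\ne0$. Let the leading eigenvalues be a simple real $\nu$ for $K_0$, and a simple pair $\alpha\pm i\omega$ for $K_1$. Suppose that at the front
\[
F_0=c_0e^{-\nu d}+\cdots,\qquad F_1=c_1e^{-\alpha d}\sin(\varphi-\omega d)+\cdots,\qquad c_0c_1\ne0 .
\]
Then for large $k$ and $p$ near $p_M$ with $c_0\Delta(p)<0$, there are states with any number of gaps, and
\[
\lambda_s=\frac1{\nu(p)}\ln\Big|\frac{c_0}{\Delta(p)}\Big|+\frac{\varphi+k\pi}{\omega(p)}+o(1)\qquad(p\to p_M,\ k\to\infty).
\]
\end{corollary}

\begin{proof}
Here $\theta_0$ and $\theta_1$ are comparable to $e^{-\nu d}$ and $e^{-\alpha d}$. By \eqref{Gamma} and the intermediate value theorem, $\Gamma$ and $F_1$ have zeros within $o(1)$ of the first and second terms, respectively. At these zeros $|F_\tau'|$ is comparable to $\theta_\tau$, so Theorem~\ref{select} applies.
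\end{proof}

The second statement needs no bare-soil state. We take for $U$ a whole dip in the vegetation, regarded as a connection from $u_1$ to itself.

\begin{corollary}[BD point]
Assume (H1) with $u_0=u_1$ and with $U$ even about a point $x_c$. Let the leading spectrum of $K_1(q_0)$ be one double real eigenvalue, which splits into $\alpha\pm i\omega$ along a path of parameters. Suppose that at $q_0$ we have $F_1=e^{-\alpha d}(c_1d+c_1')+\cdots$ with $c_1\ne0$. Then for each $k\ge1$ and small $\omega>0$ there are states with any even number of dips, and with a half-line of dips, in which all distances between consecutive dips are
\[
k\pi\lambda_t-c_1'/c_1-2x_c+o(1).
\]
Under (H2), the finite states with at least four dips are stable if $(-1)^kc_1<0$.
\end{corollary}

\begin{proof}
The linearization is invertible on functions even about $x_c$. Hence the dip persists, so that $\Delta\equiv0$, and $\psi$ is odd about $x_c$. At $q_0$ this gives $F_0(d-2x_c)=-F_1(d+2x_c)$. In particular $F_0=e^{-\alpha d}(c_0d+c_0')+\cdots$, with $c_0c_1<0$.

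On the leading subspace $(K_\tau-\alpha)^2=-\omega^2$. For $d=k\pi/\omega+t$ with $t$ bounded, $\theta_\tau(d)$ is therefore comparable to $e^{-\alpha d}$, and
\[
e^{\alpha d}F_\tau(d)=(-1)^k(c_\tau t+c_\tau')+o(1),
\]
also after differentiation in $t$. So \eqref{cond} holds for some $\ell,L$ with $t=-c_\tau'/c_\tau+o(1)$, and $F_\tau'$ has the sign of $(-1)^kc_\tau$ there. The distances between centers are $\ell+2x_c$ and $L-2x_c$, which agree up to $o(1)$ by the symmetry above. The zero of $\Gamma$ gives two dips, and Theorems~\ref{select} and~\ref{stable} give the rest.
\end{proof}

\section{Discussion}
The two mechanisms proposed in \cite{ZT} control different parts of one period. The distance from the Maxwell point sets the width of the gaps, and the oscillating tail of uniform vegetation sets the width of the patches. In the K model we have computed both, including the constant term, and \eqref{both} exhibits stable patterns in which both are large. The condition $F_1(L)=0$ plays the role that equality of energies plays in Hamiltonian systems.

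The third length considered in \cite{ZT}, that of the dominant linear mode, does not enter the law. For $\delta=1$ diffusion shifts all growth rates by minus the squared wavenumber, so the dominant wavelength is infinite and a Turing instability is impossible. Theorem~\ref{thmK} nevertheless gives stable patterns with a finite wavelength. Steady patterns at equal diffusivities were observed numerically in \cite{Vastano}.

The results have definite limits. Theorem~\ref{thmK} requires $\mu\delta$ close to one, with a threshold that we have not quantified, and makes no claim at the value $\mu\delta=3.75$ used in \cite{ZT}. The range of precipitation in part (c) is exponentially small in $1/\ep$, and stability is not claimed outside it. We have not verified the hypotheses of the corollaries for the Gilad and Rietkerk models. Finally, we construct families of localized states without classifying all of them, and we do not follow their connections through the turning region $\ep\ell\approx2\ln7$. It would be interesting to learn how these families join into the familiar snaking diagram as $\mu\delta$ increases.

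\end{document}
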